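\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\bfF}{{\mathbf F}}
\newcommand{\bfP}{{\mathbf P}}
\newcommand{\bfZ}{{\mathbf Z}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\title{Deep Frobenius relations and curves with many points over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Ihara's constant satisfies $A(p)\geq(4/e-o(1))\log_2p$ as the prime $p$ tends to infinity. The constant previously recorded in Serre's logarithmic bound is $1/96$. We find the required towers by splitting rational points whose Frobenius elements agree to high order in the Zassenhaus filtration of a pro-$2$ group. We also show that every sufficiently large genus $g$ is the genus of a curve over $\bfF_p$ with at least $(4/(e+2)-o(1))\,g\log_2p$ rational points. Finally, we prove that the group-theoretic step is optimal up to a constant factor. Whether $A(p)/\log p$ is unbounded remains open.
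\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A curve of large genus over a fixed finite field has far fewer rational points than the Weil bound allows. How many it can have is a basic problem of arithmetic geometry, and the answer governs the quality of algebraic geometry codes. The problem is least understood over prime fields.

Let $N_q(g)$ be the largest number of rational points on a curve of genus $g$ over $\bfF_q$. Recall that \emph{Ihara's constant} and its lower analogue are
$$
A(q)=\limsup_{g\to\infty}\frac{N_q(g)}{g},\qquad A^-(q)=\liminf_{g\to\infty}\frac{N_q(g)}{g}.
$$
Drinfeld and Vl\u{a}du\c{t} \cite{DV} show that $A(q)\leq\sqrt q-1$. When $q$ is a square, equality holds by work of Ihara \cite{Ih} and Tsfasman--Vl\u{a}du\c{t}--Zink \cite{TVZ} on modular and Shimura curves. Bassa--Beelen--Garcia--Stichtenoth \cite{BBGS} give a lower bound of order $p^m$ for $A(p^{2m+1})$ when $m\geq1$. Thus $A(q)$ grows like a power of $q$ as long as $q$ is not prime.

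None of these constructions applies to $\bfF_p$. Good recursive towers over prime fields were found by Bassa and Ritzenthaler \cite{BR}, but their limits tend to zero as $p$ grows. The best lower bounds come from class field towers, which were brought into the subject by Serre \cite{Se83,Se20}. He proves that
\begin{equation}\label{eq:serre}
A(q)\geq c\log_2q
\end{equation}
for an absolute constant $c>0$, and Niederreiter and Xing \cite[Section 5.2]{NX} show that one can take $c=1/96$. The method has been refined for proper prime powers and for individual small primes; see, for example, \cite{Te,LM,AM,DM} and the survey \cite{Be}. We know of no published improvement of \eqref{eq:serre} for large primes.

In this paper, we give such an improvement. Here is our main result, in which $e$ is the base of the natural logarithm.

\begin{thmABC}\label{thm:A}
As $q$ ranges over the odd prime powers, we have
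$$
\liminf_{q\to\infty}\frac{A(q)}{\log_2q}\geq\frac4e=1.4715\ldots.
$$
Furthermore, $A(q)\geq\log_2q-2\log_2\log_2q-7$ for every odd prime power $q$.
\end{thmABC}

We now describe the proof. Consider the covers of $\bfP^1$ whose Galois group is a $2$-group and which are branched with index $2$ over $d+1$ rational points. They are controlled by a pro-$2$ group with $d$ generators. Requiring a rational point $s$ to split imposes one relation, namely its Frobenius element $\varphi_s$. In the Golod--Shafarevich inequality, a relation is cheaper the deeper it lies in the Zassenhaus filtration. We do not need the $\varphi_s$ to be deep. It is enough that they agree with each other to high order, since splitting one point only removes the constant field extension. The pigeonhole principle provides such points. Agreement through degree $k$ is a condition on about $d^k/k$ bits, so we can afford it when $d^k/k\approx\log_2q$. In return, we may split about $d^{k+1}/ek$ points when $k$ is large, while the genus grows by only about $d/4$ per sheet.

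A tower only contains curves of very sparse genera. Elkies--Howe--Kresch--Poonen--Wetherell--Zieve (EHKPWZ) \cite{EHKPWZ} answer a question of Serre by showing that $A^-(q)>0$. In fact, they prove \eqref{eq:serre} for $A^-(q)$ with a smaller constant. We improve this bound as well.

\begin{thmABC}\label{thm:B}
As $p$ ranges over the primes, we have
$$
\liminf_{p\to\infty}\frac{A^-(p)}{\log_2p}\geq\frac{4}{e+2}=0.8477\ldots.
$$
\end{thmABC}

The central open question in this area is whether $A(p)$ grows faster than $\log p$. We do not answer it: Theorems \ref{thm:A} and \ref{thm:B} improve the constant, and not the order of growth. Our last result explains why. The proof of Theorem \ref{thm:A} treats the Frobenius elements as an arbitrary list of about $q$ elements of a pro-$2$ group, and for a random list one cannot do much better.

\begin{thmABC}\label{thm:C}
Let $F$ be a free pro-$2$ group of rank $d$, and choose $M\geq2$ elements of $F$ independently according to Haar measure. Let $N=d(\lceil2\log_2M\rceil+3)$. Then, with probability at least $1-2^{-N}$, the quotient of $F$ by the closed normal closure of any $N$ of the chosen elements is finite.
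\end{thmABC}

For $M=q$, this value of $N$ corresponds to the constant $8$ in place of $4/e$. We stress that Theorem \ref{thm:C} concerns the method, and is not an upper bound for $A(q)$.

Our arguments owe much to earlier work. The case $k=1$ of our construction is a group-theoretic form of Serre's argument, and the second assertion of Theorem \ref{thm:A} comes from optimizing this case. Hajir--Maire--Ramakrishna \cite{HMR} systematically cut towers by deep Frobenius elements, which they obtain from the Chebotarev theorem. What is new here is that the pigeonhole principle supplies deep relations among the places of degree one, and that the resulting bound improves with the depth. The use of a double cover to adjust the genus in Theorem \ref{thm:B} is taken from EHKPWZ.

Section \ref{sec:groups} collects the facts about pro-$2$ groups that we need. In Section \ref{sec:covers}, we present the Galois group of the relevant covers of $\bfP^1$ and give a criterion for it to be infinite. Sections \ref{sec:towers}, \ref{sec:genus}, and \ref{sec:random} prove Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C} respectively.

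\begin{nota}
We use the following conventions throughout.
\begin{itemize}
\item A \emph{curve} is smooth, projective, and geometrically connected, and $g(X)$ is the genus of $X$.
\item Subgroups of profinite groups are closed, and generators are topological generators. The closed normal closure of a subset $R$ is $\ncl{R}$.
\item When the field $\bfF_q$ is understood, $L=\log_2q$.
\end{itemize}
\end{nota}

\section{Pro-2 groups}
\label{sec:groups}

In this section, we recall the Zassenhaus filtration and the Golod--Shafarevich inequality. For this material, see \cite{DDMS,Er,Ko}.

\subsection{The Zassenhaus filtration}

Let $G$ be a finitely generated pro-$2$ group with lower central series $\gamma_i(G)$. Its \emph{Zassenhaus filtration} is
$$
D_n(G)=\prod_{2^ji\geq n}\gamma_i(G)^{2^j}.
$$
A surjection $G\to H$ carries $D_n(G)$ onto $D_n(H)$. The subgroup $D_2(G)$ is the Frattini subgroup, so it contains all squares and commutators.

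For a free pro-$2$ group $F$ of rank $d\geq2$, let
$$
\lambda_k(d)=\log_2[F:D_{k+1}(F)].
$$
In particular, $\lambda_1(d)=d$.

\begin{lem}\label{lem:index}
For every $k\geq1$, we have $\lambda_k(d)\leq d^k/k+2kd^{k-1}$.
\end{lem}

\begin{proof}
By Lazard \cite{La}, the sum of the quotients $D_n(F)/D_{n+1}(F)$ is the free restricted Lie algebra of rank $d$ over $\bfF_2$. Hence
$$
\dim_{\bfF_2}D_n(F)/D_{n+1}(F)=\sum_{2^ji=n}w(i),
$$
where $w(i)$ is the dimension of the degree $i$ part of the free Lie algebra of rank $d$; see also \cite{MRT}. By Witt's formula, $iw(i)$ is the number of words of length $i$ in $d$ letters that are not proper powers, so $w(i)\leq d^i/i$. When we sum over $n\leq k$, the term $w(k)$ occurs once, and each $w(i)$ with $i<k$ occurs at most $k$ times. The claim follows since $d+\dots+d^{k-1}\leq2d^{k-1}$.
\end{proof}

\subsection{The Golod--Shafarevich inequality}

We will use the version of the inequality that allows relations of different depths.

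\begin{thm}[{\cite{GS,Vi}; see \cite{Er} or \cite[Chapter 7]{Ko}}]\label{thm:GS}
Let $F$ be a free pro-$2$ group of rank $d$, and let $r_i\in D_{n_i}(F)$ for $1\leq i\leq m$. Suppose that
$$
1-dt+\sum_{i=1}^mt^{n_i}<0
$$
for some $0<t<1$. Then $F/\ncl{r_1,\dots,r_m}$ is infinite.
\end{thm}

\section{Tame covers of the projective line}
\label{sec:covers}

Throughout this section, $q$ is odd, $K=\bfF_q(x)$, and
$$
T=\{a_0,\dots,a_d\}\subseteq\bfP^1(\bfF_q)
$$
is a set of $d+1$ points with $d\geq4$.

\subsection{The Galois group}

Let $\overline K=\overline{\bfF}_q(x)$. Inside a fixed separable closure, let $E$ be the maximal pro-$2$ Galois extension of $\overline K$ that is unramified outside $T$ and has ramification index at most $2$ at each point of $T$. Since $T$ is defined over $\bfF_q$, the field $E$ is Galois over $K$. We get an exact sequence
$$
1\longrightarrow\Delta\longrightarrow\Pi\longrightarrow\Gal(\overline{\bfF}_q/\bfF_q)\longrightarrow1,\qquad\Delta=\Gal(E/\overline K),\quad\Pi=\Gal(E/K).
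$$
Grothendieck's description of the prime-to-$q$ fundamental group of a punctured curve \cite[Expos\'e XIII, Corollaire 2.12]{SGA1} gives a pro-$2$ presentation
\begin{equation}\label{eq:delta}
\Delta=\langle\tau_1,\dots,\tau_d\mid\tau_1^2,\dots,\tau_d^2,\ (\tau_1\cdots\tau_d)^2\rangle.
\end{equation}
Here, $\tau_i$ generates an inertia group above $a_i$ for $0\leq i\leq d$, where $\tau_0=(\tau_1\cdots\tau_d)^{-1}$. Let $F$ be the free pro-$2$ group on $\tau_1,\dots,\tau_d$.

For each $s\in\bfP^1(\bfF_q)\smallsetminus T$, fix a place of $E$ above $s$, and let $\varphi_s\in\Pi$ be its Frobenius element. Since $s$ is rational, $\varphi_s$ maps to the Frobenius automorphism of $\overline{\bfF}_q/\bfF_q$. Thus, all the $\varphi_s$ lie in one coset of $\Delta$, and $\Pi=\Delta\rtimes\langle\varphi_s\rangle$ for each $s$. For a non-empty set $S\subseteq\bfP^1(\bfF_q)\smallsetminus T$, let
$$
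G_S=\Pi/\ncl{\varphi_s:s\in S}.
$$
This is the Galois group of the largest subextension of $E/K$ in which every point of $S$ splits completely.

\begin{lem}\label{lem:presentation}
Fix $s_0\in S$. Then $G_S$ is the quotient of $F$ by the normal closure of $2d+1$ elements of $D_2(F)$, together with arbitrary lifts of the elements
$$
\varphi_s\varphi_{s_0}^{-1}\in\Delta,\qquad s\in S\smallsetminus\{s_0\}.
$$
\end{lem}

\begin{proof}
Let $\varphi=\varphi_{s_0}$, and let $R$ be the normal closure in $\Delta$ of the elements $\varphi\tau_i\varphi^{-1}\tau_i^{-1}$ for $1\leq i\leq d$. The two homomorphisms $\Delta\to\Delta/R$ given by $\delta\mapsto\delta$ and $\delta\mapsto\varphi\delta\varphi^{-1}$ agree on generators, so they are equal. It follows that $R$ is normal in $\Pi$, and that $\Pi/R=(\Delta/R)\times\langle\varphi\rangle$. Therefore,
$$
\Pi/\ncl{\varphi}\cong\Delta/R,
$$
and $G_S$ is the quotient of this group by the normal closure of the $\varphi_s\varphi^{-1}$.

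Since $a_i$ is rational, $\varphi\tau_i\varphi^{-1}$ again generates an inertia group above $a_i$. These inertia groups have order $2$ and are conjugate in $\Delta$. Hence $\varphi\tau_i\varphi^{-1}=w_i\tau_iw_i^{-1}$ for some $w_i\in\Delta$. Thus, $R$ is normally generated by $d$ commutators, and these lift to $D_2(F)$. The $d+1$ relators in \eqref{eq:delta} are squares, so they also lie in $D_2(F)$.
\end{proof}

\subsection{Splitting rational points}

We call $S$ \emph{splittable} for $T$ if, for every $a\geq d$, there is a curve $X_a/\bfF_q$ and a Galois cover $X_a\to\bfP^1$ of degree $2^a$ with the following properties: it is unramified outside $T$, it has ramification index $2$ at every point of $T$, and every point of $S$ splits completely. In this case, the Riemann--Hurwitz formula gives
$$
g(X_a)-1=2^a\cdot\frac{d-3}{4},\qquad|X_a(\bfF_q)|\geq2^a|S|,
$$
so
\begin{equation}\label{eq:ratio}
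A(q)\geq\frac{4|S|}{d-3}.
\end{equation}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:criterion}
Let $U\subseteq\bfP^1(\bfF_q)\smallsetminus T$, and let $k,N\geq1$ be integers. Suppose that
\begin{equation}\label{eq:pigeon}
|U|>(N-1)2^{\lambda_k(d)},
\end{equation}
and that there exists $0<t<1$ with
\begin{equation}\label{eq:gs}
1-dt+(2d+1)t^2+(N-1)t^{k+1}<0.
\end{equation}
Then $U$ contains a set of $N$ points that is splittable for $T$.
\end{prop}

\begin{proof}
The subgroup $D_{k+1}(\Delta)$ has index at most $2^{\lambda_k(d)}$ in $\Delta$. Since the $\varphi_s$ lie in one coset of $\Delta$, the cosets $D_{k+1}(\Delta)\varphi_s$ take at most $2^{\lambda_k(d)}$ values. By \eqref{eq:pigeon}, there is a set $S\subseteq U$ of $N$ points on which this coset is constant.

Fix $s_0\in S$. For $s\in S$, the element $\varphi_s\varphi_{s_0}^{-1}$ lies in $D_{k+1}(\Delta)$, so it has a lift in $D_{k+1}(F)$. By Lemma \ref{lem:presentation}, the group $G_S$ is defined by $2d+1$ relators in $D_2(F)$ and $N-1$ relators in $D_{k+1}(F)$. It is therefore infinite by \eqref{eq:gs} and Theorem \ref{thm:GS}.

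All of these relators lie in $D_2(F)$, so $\tau_1,\dots,\tau_d$ map to a basis of $G_S/D_2(G_S)\cong\bfF_2^d$. In particular, each of $\tau_0,\dots,\tau_d$ is non-trivial in this quotient. Let $a\geq d$. Since $G_S$ is an infinite pro-$2$ group, it has an open normal subgroup of index $2^a$ contained in $D_2(G_S)$. The fixed field of this subgroup is a Galois extension of $K$ with the required ramification, in which $S$ splits completely. Its constant field is $\bfF_q$ because $S$ is non-empty. We take $X_a$ to be the associated curve.
\end{proof}

\section{Towers with many points}
\label{sec:towers}

In this section, we choose the parameters in Proposition \ref{prop:criterion} and prove Theorem \ref{thm:A}. We keep some freedom in the choice of $T$ and $U$, which we will need in Section \ref{sec:genus}.

\begin{prop}\label{prop:parameters}
Let $0<\rho<4/e$. For every sufficiently large odd prime power $q$, there are integers $d$ and $N$ with
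$$
4\leq d\leq L,\qquad\frac{4N}{d+1}\geq\rho L,
$$
that have the following property. If $T,U\subseteq\bfP^1(\bfF_q)$ are disjoint, $|T|=d+1$, and $|U|\geq q/L$, then $U$ contains a set of $N$ points that is splittable for $T$.
\end{prop}

\begin{proof}
For $k\geq1$, let $c_k=(1+1/k)^{-k-1}$, so $c_k\to1/e$ as $k\to\infty$. Fix $k$ and $0<\theta<1$ such that $4c_k\theta>\rho$. Set
$$
d=\left\lfloor(k\theta L)^{1/k}\right\rfloor,\qquad t=\frac{1+1/k}{d},\qquad N=\left\lfloor t^{-k-1}\left(\frac1k-\frac{12}{d}\right)\right\rfloor.
$$
We let $q\to\infty$ with $k$ and $\theta$ fixed. Then $d\to\infty$, so eventually $4\leq d\leq L$, $0<t<1$, and $N\geq1$. Moreover,
$$
N=(c_k+o(1))\,d\cdot\frac{d^k}{k}=(c_k\theta+o(1))\,dL.
$$
Thus, $4N/(d+1)\geq\rho L$ for large $q$.

It remains to check the hypotheses of Proposition \ref{prop:criterion}. We have
$$
1-dt=-\frac1k,\qquad(2d+1)t^2\leq3d\cdot\frac{4}{d^2}=\frac{12}{d},\qquad(N-1)t^{k+1}<\frac1k-\frac{12}{d}.
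$$
Adding these gives \eqref{eq:gs}. By Lemma \ref{lem:index}, we have $\lambda_k(d)\leq(\theta+o(1))L$. Since $N=O(L^2)$, we get
$$
(N-1)2^{\lambda_k(d)}\leq q^{\theta+o(1)}<q/L
$$
for large $q$, which is \eqref{eq:pigeon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $0<\rho<4/e$. Apply Proposition \ref{prop:parameters} to any set $T$ of $d+1$ rational points and to its complement $U$. By \eqref{eq:ratio}, we obtain $A(q)\geq\rho L$ for all large odd $q$. This proves the first assertion.

For the second, we may assume that $L-2\log_2L-7>0$. Let
$$
d=\lfloor L-2\log_2L+2\rfloor,
$$
so $9\leq d\leq L$ and $2^{d-2}d^2\leq q$. Let $N$ be the largest integer less than $d^2/4-2d$. We apply Proposition \ref{prop:criterion} with $k=1$, $t=2/d$, and $U$ the complement of $T$. The left side of \eqref{eq:gs} is $-1+4(2d+N)/d^2$, which is negative. Also,
$$
(N-1)2^d+d<2^{d-2}d^2\leq q,
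$$
so \eqref{eq:pigeon} holds since $|U|=q-d$ and $\lambda_1(d)=d$. If $d\geq10$, then
$$
4N\geq d^2-8d-4\geq(d-3)(d-8).
$$
If $d=9$, then $N=2$, and again $4N\geq(d-3)(d-8)$. By \eqref{eq:ratio}, we conclude that
$$
A(q)\geq d-8\geq L-2\log_2L-7.\qedhere
$$
\end{proof}

\begin{rmk}
A fixed value of $k$ gives the constant $4c_k$. For $k=1,2,3$, these constants are $1$, $32/27$, and $81/64$.
\end{rmk}

\section{Curves of every genus}
\label{sec:genus}

In this section, we prove Theorem \ref{thm:B}. We first pull back the towers of Section \ref{sec:towers} along polynomials of bounded degree, which makes the available genera close together. We then pass to a double cover to reach a prescribed genus.

\subsection{Pullbacks}

\begin{lem}\label{lem:pullback}
Fix $0<\rho<4/e$ and an integer $m\geq2$. Let $p$ be a sufficiently large prime, and let $d$ and $N$ be given by Proposition \ref{prop:parameters} for $q=p$. Then, for every $a\geq d$, there is a curve $Y/\bfF_p$ with
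$$
g(Y)\leq2^am\cdot\frac{d+1}{4},\qquad|Y(\bfF_p)|\geq2^amN.
$$
\end{lem}

\begin{proof}
Assume that $p>m$, and let $f:\bfP^1\to\bfP^1$ be the map
$$
x=y(y-1)\cdots(y-m+1).
$$
Its branch locus $B$ has at most $m$ geometric points. The Galois closure $Z\to\bfP^1$ of $f$ has degree dividing $m!$, so it is tame. The point $x=0$ splits completely in $Z$, so $Z$ is geometrically connected, and $g(Z)$ is bounded in terms of $m$ by the Riemann--Hurwitz formula. The Weil bound gives $|Z(\bfF_p)|=p+O_m(\sqrt p)$. Every point outside $B$ that lies below a rational point of $Z$ splits completely. Hence, for large $p$, at least $p/(2\cdot m!)$ rational points split completely under $f$.

Choose a set $T$ of $d+1$ rational points outside $B$, and let $U$ consist of the rational points outside $T$ that split completely under $f$. Then $|U|\geq p/L$ for large $p$. By Proposition \ref{prop:parameters}, there is a splittable set $S\subseteq U$ of size $N$. Let $X_a\to\bfP^1$ be the associated cover, and let $Y$ be the normalization of its pullback along $f$.

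The covers $X_a\to\bfP^1$ and $f$ have disjoint branch loci, so they have no non-trivial common subcover over $\overline{\bfF}_p$. Since the first is Galois, $Y$ is geometrically connected. Each point of $S$ splits completely in $Y$, which gives $2^amN$ rational points. Finally, $Y$ is a Galois cover of the $y$-line of degree $2^a$, branched with index $2$ over exactly $m(d+1)$ geometric points. Thus,
$$
g(Y)=1-2^a+2^am\cdot\frac{d+1}{4}.\qedhere
$$
\end{proof}

\subsection{Double covers}

For a curve $Y/\bfF_q$, let $B_\delta(Y)$ be the number of closed points of degree $\delta$. By \cite[Corollary 5.2.10]{St}, we have
\begin{equation}\label{eq:closed-points}
B_\delta(Y)\geq\frac{q^\delta-(2+7g(Y))q^{\delta/2}}{\delta}.
\end{equation}

\begin{lem}\label{lem:double}
Let $q$ be odd, and let $Y/\bfF_q$ be a curve with at least $r$ rational points. Suppose that $\delta\geq2$ and $B_\delta(Y)>2^{r+2g(Y)+1}$. Then
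$$
N_q\bigl(2g(Y)-1+\delta\bigr)\geq2r.
$$
\end{lem}

\begin{proof}
Fix a set $\Sigma\subseteq Y(\bfF_q)$ of size $r$, and let $\mathcal D$ be the group of divisors on $Y$ with support disjoint from $\Sigma$. Call a rational function on $Y$ \emph{admissible} if its value at each point of $\Sigma$ is a non-zero square. Let
$$
\mathcal P=\{\dv(u)+2D:u\text{ admissible},\ D\in\mathcal D\}.
$$
Let $\mathcal P'$ be the larger group obtained by allowing every $u$ with $\dv(u)\in\mathcal D$, so $[\mathcal P':\mathcal P]\leq2^r$. By weak approximation, $\mathcal D/\mathcal P'\cong\Cl(Y)/2\Cl(Y)$, where $\Cl(Y)$ is the divisor class group. If $J$ is the Jacobian of $Y$, then $\Cl(Y)\cong\bfZ\times J(\bfF_q)$, and $J(\bfF_q)$ has at most $2^{2g(Y)}$ elements killed by $2$. Therefore,
$$
[\mathcal D:\mathcal P]\leq2^{r+2g(Y)+1}.
$$
It follows that there are distinct closed points $P,P'$ of degree $\delta$ with $P-P'=\dv(u)+2D$ and $u$ admissible. The double cover of $Y$ defined by $z^2=u$ is ramified exactly at $P$ and $P'$. In particular, it is geometrically connected of genus $2g(Y)-1+\delta$. Each point of $\Sigma$ splits in this cover.
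\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $0<\rho<4/e$ and an integer $h\geq2$. Let $p$ be large enough that Lemma \ref{lem:pullback} applies to every $m$ with $h\leq m\leq2h$. Set
$$
\rho'=\frac{4N}{(d+1)L}\geq\rho,\qquad\kappa=2+\rho'+\frac3L,
$$
and let
$$
W=\left\{2^am\cdot\frac{d+1}{4}:a\geq d,\ h\leq m\leq2h\right\}.
$$
The ratio of two consecutive elements of $W$ is at most $1+1/h$.

We now fix $p$ and let $g\to\infty$. Let $w$ be the largest element of $W$ with $\kappa w\leq g$, so
\begin{equation}\label{eq:window}
\kappa w\leq g\leq(1+1/h)\kappa w.
\end{equation}
By Lemma \ref{lem:pullback}, there is a curve $Y$ with $g(Y)\leq w$ and at least $r=\rho'Lw$ rational points. Let $\delta=g+1-2g(Y)$. Then $\delta=O(w)$ and $\delta\geq(\rho'+3/L)w$, so $p^\delta\geq2^{r+3w}$. For large $g$, it follows from \eqref{eq:closed-points} that
$$
B_\delta(Y)\geq\frac{p^\delta}{2\delta}\geq\frac{2^{r+3w}}{2\delta}>2^{r+2w+1}.
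$$
Thus, $N_p(g)\geq2r$ by Lemma \ref{lem:double}. Combining this with \eqref{eq:window}, we get
$$
\frac{A^-(p)}{L}\geq\frac{2\rho'}{(1+1/h)(2+\rho'+3/L)}\geq\frac{2\rho}{(1+1/h)(2+\rho+3/L)}.
$$
Let $p\to\infty$, and then let $h\to\infty$ and $\rho\to4/e$. The right side tends to $4/(e+2)$.
\end{proof}

\section{Random relations}
\label{sec:random}

In this section, we prove Theorem \ref{thm:C}. Let $F$ be a free pro-$2$ group on $x_1,\dots,x_d$. We will use the following standard estimate from the theory of subgroup growth; compare \cite[Chapter 3]{LS}.

\begin{lem}\label{lem:normal-count}
The group $F$ has at most $2^{dn(n+1)/2}$ open normal subgroups of index $2^n$.
\end{lem}

\begin{proof}
We first show that an open normal subgroup of index $2^i$ is the normal closure of at most $d(i+1)$ elements. This is clear for $i=0$. Let $R'$ be open and normal of index $2^{i+1}$. Since $F/R'$ has non-trivial center, $R'$ has index $2$ in a normal subgroup $R$. By induction, $R=\ncl{r_1,\dots,r_j}$ with $j\leq d(i+1)$. We may assume that $r_1\notin R'$. After multiplying some of the other generators by $r_1$, we may also assume that $r_2,\dots,r_j\in R'$. The normal closure $R''$ of
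$$
r_1^2,\ r_2,\dots,r_j,\ [r_1,x_1],\dots,[r_1,x_d]
$$
is contained in $R'$, and $R/R''$ is generated by a central element of $F/R''$ of order at most $2$. Hence $R''=R'$, which completes the induction.

Now observe that $R'$ is the kernel of a conjugation-invariant homomorphism $R\to\bfZ/2\bfZ$, and such a homomorphism is determined by its values on $r_1,\dots,r_j$. Thus, each $R$ contains at most $2^{d(i+1)}$ subgroups $R'$. We obtain the lemma by multiplying these bounds for $0\leq i<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $n=\lceil2\log_2M\rceil+2$, so $N=d(n+1)$. An infinite pro-$2$ group has a quotient of order $2^n$. Hence, if $N$ of the chosen elements define an infinite quotient of $F$, then they all lie in one open normal subgroup of index $2^n$. For a fixed subgroup and a fixed set of $N$ indices, this has probability $2^{-nN}$. By Lemma \ref{lem:normal-count}, the probability that it happens for some subgroup and some set of indices is at most
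$$
2^{dn(n+1)/2}\cdot M^N\cdot2^{-nN}=\bigl(M2^{-n/2}\bigr)^N\leq2^{-N}.\qedhere
$$
\end{proof}

\begin{thebibliography}{EHKPWZ}

\bibitem[AM]{AM} B. Angl\`es and C. Maire, \emph{A note on tamely ramified towers of global function fields}, Finite Fields Appl. \textbf{8} (2002), 207--215.

\bibitem[BBGS]{BBGS} A. Bassa, P. Beelen, A. Garcia, and H. Stichtenoth, \emph{Towers of function fields over non-prime finite fields}, Mosc. Math. J. \textbf{15} (2015), 1--29.

\bibitem[BR]{BR} A. Bassa and C. Ritzenthaler, \emph{Good recursive towers over prime fields exist}, Math. Ann. \textbf{378} (2020), 599--604.

\bibitem[Be]{Be} P. Beelen, \emph{A survey on recursive towers and Ihara's constant}, preprint, 2022.

\bibitem[DDMS]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem[DV]{DV} V. G. Drinfeld and S. G. Vl\u{a}du\c{t}, \emph{Number of points of an algebraic curve}, Funct. Anal. Appl. \textbf{17} (1983), 53--54.

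\bibitem[DM]{DM} I. Duursma and K.-H. Mak, \emph{On lower bounds for the Ihara constants $A(2)$ and $A(3)$}, Compos. Math. \textbf{149} (2013), 1108--1128.

\bibitem[EHKPWZ]{EHKPWZ} N. D. Elkies, E. W. Howe, A. Kresch, B. Poonen, J. L. Wetherell, and M. E. Zieve, \emph{Curves of every genus with many points, II: Asymptotically good families}, Duke Math. J. \textbf{122} (2004), 399--422.

\bibitem[Er]{Er} M. Ershov, \emph{Golod--Shafarevich groups: a survey}, Internat. J. Algebra Comput. \textbf{22} (2012), 1230001.

\bibitem[GS]{GS} E. S. Golod and I. R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem[HMR]{HMR} F. Hajir, C. Maire, and R. Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'e. \textbf{45} (2021), 321--345.

\bibitem[Ih]{Ih} Y. Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 721--724.

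\bibitem[Ko]{Ko} H. Koch, \emph{Galois theory of $p$-extensions}, Springer, 2002.

\bibitem[La]{La} M. Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954), 101--190.

\bibitem[LM]{LM} W.-C. W. Li and H. Maharaj, \emph{Coverings of curves with asymptotically many rational points}, J. Number Theory \textbf{96} (2002), 232--256.

\bibitem[LS]{LS} A. Lubotzky and D. Segal, \emph{Subgroup growth}, Birkh\"auser, 2003.

\bibitem[MRT]{MRT} J. Min\'a\v{c}, M. Rogelstad, and N. D. T\^an, \emph{Dimensions of Zassenhaus filtration subquotients of some pro-$p$-groups}, Israel J. Math. \textbf{212} (2016), 825--855.

\bibitem[NX]{NX} H. Niederreiter and C. Xing, \emph{Rational points on curves over finite fields: theory and applications}, Cambridge University Press, 2001.

\bibitem[Se83]{Se83} J.-P. Serre, \emph{Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un corps fini}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 397--402.

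\bibitem[Se20]{Se20} J.-P. Serre, \emph{Rational points on curves over finite fields}, Soci\'et\'e Math\'ematique de France, 2020.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[St]{St} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, 2009.

\bibitem[Te]{Te} A. Temkine, \emph{Hilbert class field towers of function fields over finite fields and lower bounds for $A(q)$}, J. Number Theory \textbf{87} (2001), 189--210.

\bibitem[TVZ]{TVZ} M. A. Tsfasman, S. G. Vl\u{a}du\c{t}, and T. Zink, \emph{Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound}, Math. Nachr. \textbf{109} (1982), 21--28.

\bibitem[Vi]{Vi} E. B. Vinberg, \emph{On the theorem concerning the infinite-dimensionality of an associative algebra}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{29} (1965), 209--214.

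\end{thebibliography}

\end{document}
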